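\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\proof}[1]{\par\smallskip\noindent{\bf Proof#1.}}
\newcommand{\qed}{\penalty 500\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}

\title{Boundary blow-up solutions in convex domains:\\ convexity of the level sets characterizes the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convex domains in which the boundary blow-up solutions of $\Delta u=f(u)$ have convex level sets whatever the nonlinearity: they are the balls, even if only stable solutions are considered. This is a converse to the known symmetry theorems. The same holds for the Dirichlet problem, so that the quasiconcavity conjecture of P.-L. Lions fails in every domain other than a ball, in every dimension $N\ge2$, and already for energy minimizers. Lastly, we show that convexity fails for positive, nondecreasing, convex nonlinearities in an open and dense set of convex domains, which contains all ellipsoids other than balls.
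\end{abstract}

\section{Introduction}
Let $\Omega$ be a bounded convex domain of $\R^N$, $N\ge2$. We are concerned with the shape of the solutions of
\begin{equation}\label{large}
\left\{\begin{aligned}
\Delta u&=f(u)&\quad&\text{in }\Omega,\\
u&=+\infty&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
known as boundary blow-up, or large, solutions. We say that $f\in C^\infty(\R)$ is \emph{admissible} if $\inf f'>-\infty$, if $f(t_0)>0$ and $f\ge0$ on $[t_0,+\infty)$ for some $t_0$, and if the condition of J.B. Keller \cite{keller} and R. Osserman \cite{osserman} holds:
$$
\int^{+\infty}\Big(\int_{t_0}^t f(s)\,ds\Big)^{-1/2}dt<+\infty .
$$
A solution is \emph{stable} if $\int_\Omega|\nabla\xi|^2+f'(u)\xi^2\ge0$ for all $\xi\in C^\infty_c(\Omega)$.

When $\Omega$ is a ball, the shape is known. Motivated by a conjecture of H. Brezis, A. Porretta and L. V\'eron \cite{pv} proved radial symmetry for asymptotically convex $f$. O. Costin and L. Dupaigne \cite{cd} then showed that, for every admissible $f$, every solution is radial and increases with the distance to the center. The sublevel sets $\{u<t\}$ are thus concentric balls. In a convex domain without symmetry, the natural substitute for this conclusion is that the sublevel sets are convex. Our main result is that this much weaker property already singles out the ball.

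\begin{thm}\label{thm large}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is a ball.
\item[(b)] For every admissible $f$, every solution of \eqref{large} has convex sublevel sets.
\item[(c)] For every admissible $f$, every stable solution of \eqref{large} has convex sublevel sets.
\end{enumerate}
\end{thm}

The same question has a long history for the Dirichlet problem
\begin{equation}\label{dirichlet}
\left\{\begin{aligned}
-\Delta v&=g(v),\quad v>0&\quad&\text{in }\Omega,\\
v&=0&&\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
In a ball, solutions are radial and decreasing for every $g\in C^1$, by the theorem of B. Gidas, W.M. Ni and L. Nirenberg \cite{gnn}. In a general convex domain, the superlevel sets are convex for constant or linear $g$ \cite{ml,bl}, and under various structural conditions on $g$ \cite{korevaar,kennington,cf,kawohl}. P.-L. Lions \cite[Remark 3]{lions} conjectured that they are convex for general $g$.

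The first counterexample is due to F. Hamel, N. Nadirashvili and Y. Sire \cite{hns}. They left open the case of stable solutions, which in the plane have a single critical point by a theorem of X. Cabr\'e and S. Chanillo \cite{cc}. Recently, Y.R.-Y. Zhang \cite{zhang} found a minimal, strictly stable solution with a nonconvex superlevel set; see also the survey \cite{survey}. Both counterexamples are set in very elongated planar domains, built for the purpose. They do not tell in which domains the conjecture is true. We answer this question completely.

\begin{thm}\label{thm dirichlet}
Assume that $\Omega$ is not a ball. Then there exists $g\in C^\infty(\R)$, bounded on $[0,+\infty)$ and with $g(0)>0$, such that the energy
$$
\int_\Omega\Big(\frac12|\nabla v|^2-\int_0^vg(s)\,ds\Big)dx
$$
attains its minimum on $H^1_0(\Omega)$, and every minimizer solves \eqref{dirichlet} and has a nonconvex superlevel set.

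Hence the conjecture of Lions holds in $\Omega$ if and only if $\Omega$ is a ball, and the same is true of its restriction to stable solutions.
\end{thm}

\begin{rem}
No regularity of $\partial\Omega$ is assumed, and $\Omega$ may be arbitrarily close to a ball. Convexity of $\Omega$ is not a restriction, since $\Omega$ is the increasing union of the sublevel sets of any large solution.
\end{rem}

The nonlinearities used in these two theorems change sign. One may hope for convexity when $f$ is positive and nondecreasing, the case in which the comparison principle holds and all solutions are stable. Our next result shows that this also fails in most domains. Let $d(x)=\dist(x,\partial\Omega)$ and let $r=\max_\Omega d$ be the inradius.

\begin{thm}\label{thm monotone}
Assume that some point $x_0\in\Omega$ with $d(x_0)<r$ has two nearest points $y_1,y_2\in\partial\Omega$ such that
\begin{equation}\label{obtuse}
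(y_1-x_0)\cdot(y_2-x_0)<0 .
\end{equation}
Then there exists an admissible $f$, which is positive, nondecreasing and convex, such that \eqref{large} has a solution and every solution has a nonconvex sublevel set. There also exists a positive, nonincreasing, convex $g\in C^\infty(\R)$ such that the unique solution of \eqref{dirichlet} has a nonconvex superlevel set.

The same conclusions hold in every convex domain close enough to $\Omega$ for the Hausdorff distance.
\end{thm}

\begin{cor}\label{cor generic}
The conclusions of Theorem \ref{thm monotone} hold in every ellipsoid which is not a ball. They hold in an open and dense set of bounded convex domains, for the Hausdorff distance.
\end{cor}

\proof{ of Corollary \ref{cor generic}}
Let $\Omega$ be an ellipsoid centered at $0$, let $X$ be the span of its shortest axes and let $e\perp X$ be a unit vector. The origin is the only point where $d=r$. As $s\to0^+$, the boundary points nearest to $x_0=se$ approach $X\cap\partial\Omega$. The reflection which is $-\mathrm{Id}$ on $X$ and $\mathrm{Id}$ on $X^\perp$ preserves $\Omega$ and $x_0$. So a nearest point and its image satisfy \eqref{obtuse} for small $s$.

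For the second claim, it suffices to check the assumption of the theorem on a dense set. Consider the polytopes $\Omega=\bigcap_i\{x\cdot\theta_i<c_i\}$, $|\theta_i|=1$, such that any $N$ of the $\theta_i$ are linearly independent and no $(x,s)$ solves $N+2$ of the equations $x\cdot\theta_i+s=c_i$. These polytopes are dense.

At a maximum point of $d=\min_i(c_i-x\cdot\theta_i)$, the origin is a convex combination of the $\theta_i$ which achieve the minimum. So there are exactly $N+1$ of them, and all the coefficients are positive. It follows that two of them have a negative scalar product, and that for $a$ close to $r$ the set $\{d>a\}$ is a simplex with these $N+1$ normals. Any point $x_0$ common to the two corresponding facets satisfies \eqref{obtuse}.
\qed

\begin{rem}
We do not know whether the conclusions of Theorem \ref{thm monotone} hold in every convex domain other than a ball. Regular polygons with many sides seem to be the test case.
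\end{rem}

Let us describe the proof of Theorems \ref{thm large} and \ref{thm dirichlet}. We take $f(t)=\mu^2t$, with $\mu$ large, on a wide range containing $t=0$. In this range, the solution is the difference of two exponential tails. One comes from $\partial\Omega$. The other comes from a core $E$ in which $u$ is negative. On the logarithmic scale of S.R.S. Varadhan \cite{varadhan}, each sublevel set is then the union of an inner parallel set of $\Omega$ and of a fixed set determined by $E$.

We show that these unions can all be convex only if $E$ is itself an inner parallel set. But $E$ minimizes a functional of the type introduced by H.W. Alt and L.A. Caffarelli \cite{ac}, whose parameters can be chosen so as to exclude this, unless $\Omega$ is a ball.

The idea of superposing a core on a background is present in \cite{hns}. The proof of Theorem \ref{thm monotone} uses one-dimensional profiles which vary slowly along the boundary, as does \cite{zhang}. Corners were identified as an obstruction to concavity, for the Robin problem, in \cite{ach}.

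\medskip
\noindent{\bf Outline of the paper}
\begin{enumerate}
\item In Section \ref{sec layer}, we construct boundary layers of any prescribed thickness.
\item Section \ref{sec torsion} characterizes the ball through the torsional rigidity of its inner parallel sets.
\item Theorems \ref{thm large} and \ref{thm dirichlet} are proved in Section \ref{sec ball}.
\item Section \ref{sec monotone} deals with nondecreasing nonlinearities.
\end{enumerate}

\noindent{\bf Notation}

\noindent We write $t^\pm=\max(\pm t,0)$. For $0<a<r$, we set $\Omega_a=\{d>a\}$. Since $d$ is concave, $\Omega_a$ is convex and $\partial\Omega_a=\{d=a\}$. Moreover, $\dist(x,\partial\Omega_a)=d(x)-a$ in $\Omega_a$. If $y$ is a boundary point nearest to $x_0\in\Omega$, the affine function
\begin{equation}\label{ell}
\ell(x)=(x-y)\cdot\frac{x_0-y}{|x_0-y|}\quad\text{satisfies}\quad \ell\ge d\ \text{ in }\Omega,\quad \ell(x_0)=d(x_0).
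\end{equation}
For a bounded open set $A$, $w_A\in H^1_0(A)$ is the solution of $-\Delta w_A=1$, and
$$
T(A)=\int_Aw_A=\max_{\psi\in H^1_0(A)}\int_A\big(2\psi-|\nabla\psi|^2\big).
$$
For a compact set $E$, $T(E)$ means $T(\inte E)$. The constants $C,c>0$ may change from line to line. They never depend on the parameters $\mu$ and $\kappa$ introduced below.

\section{Boundary layers of prescribed thickness}\label{sec layer}
Fix $a\in(0,r)$, and a smooth convex function $b$ such that $b(s)=s$ for $s\le1$ and $b(s)=s^2$ for $s\ge3$. For $\mu\ge1$, set
\begin{equation}\label{beta}
M=e^{\mu a},\qquad \beta(t)=\mu^2M\,b(t/M).
\end{equation}
Then $\beta'\ge\mu^2$, and $\beta(t)\ge\mu^2t$ with equality for $t\le M$.

Let $I(s)$ be the average of $e^{s\theta_1}$ over $\theta\in S^{N-1}$. The function $I(\mu|x|)$ solves $\Delta z=\mu^2z$, and $I(s)\sim c\,s^{-(N-1)/2}e^s$ as $s\to+\infty$. By the maximum principle, if $\Delta z\ge\mu^2z$ and $z\le Z$ in $B_\rho(x)$, where $Z\ge0$ and $\rho\le r$, then
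\begin{equation}\label{decay}
z(x)\le \frac{Z}{I(\mu\rho)}\le CZ\mu^Ne^{-\mu\rho}.
\end{equation}

\begin{lem}\label{lem upper}
Assume that $\Delta u\ge\beta(u)$ in $\Omega$. Then, at all points where $d\ge1/\mu$,
$$
u\le CM\qquad\text{and}\qquad u\le C\mu^Ne^{\mu(a-d)}.
$$
\end{lem}

\proof{}
If $d(x)\ge1/\mu$, the function $\tilde u(y)=u(x+y/\mu)/M$ satisfies $\Delta\tilde u\ge b(\tilde u)$ in $B_1$. For $C=C(N)$ large, $C(\frac14-|y|^2)^{-2}$ is a supersolution of this equation in $B_{1/2}$, which blows up on $\partial B_{1/2}$. This gives the first bound. The second one follows from \eqref{decay} with $\rho=d(x)-1/\mu$.
\qed

For $\kappa\in[M,+\infty)$, let $h_\kappa$ be the solution of $\Delta h=\beta(h)$ in $\Omega$, $h=\kappa$ on $\partial\Omega$. By Lemma \ref{lem upper}, $h_\kappa$ increases as $\kappa\to+\infty$ to a large solution $h_\infty$. With $\ell$ as in \eqref{ell}, $Me^{-\mu\ell}$ solves the same equation in $\Omega$ and is at most $M$. Hence, for all $\kappa\in[M,+\infty]$,
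\begin{equation}\label{h lower}
h_\kappa\ge e^{\mu(a-d)}\qquad\text{in }\Omega .
\end{equation}
So, as $\mu\to+\infty$, $h_\kappa$ tends to $0$ in $\Omega_a$ and to $+\infty$ outside $\overline{\Omega_a}$.

\section{Torsion of the inner parallel sets}\label{sec torsion}
The core of our solutions will be governed by the ratio $T(A)/|A|$, which plays here the role of the Cheeger ratio. A domain close to a ball may well maximize this ratio among its subsets. However, its inner parallel sets cannot all do so.

\begin{pro}\label{pro torsion}
Assume that $\Omega$ is not a ball. Then there exist $a\in(0,r)$ and a nonempty open set $A\subset\Omega_a$ such that
$$
\frac{T(A)}{|A|}>\frac{T(\Omega_a)}{|\Omega_a|}.
$$
\end{pro}

\proof{}
Assume the contrary. Let $D$ be one of the sets $\Omega_a$, or a dilate of it, and let $w=w_D$ and $\Lambda=T(D)/|D|$. Take $\psi\in H^1_0(D)\cap C(\overline D)$ with $0\le\psi\le w$, and set $A=\{\psi<w\}$. Then
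$$
\Lambda|A|\ge T(A)\ge\int_D\big(2(w-\psi)-|\nabla(w-\psi)|^2\big)=\Lambda|D|-\int_D|\nabla\psi|^2 .
$$
In other words,
\begin{equation}\label{cut}
\Lambda\,|\{x\in D:\psi=w\}|\le\int_D|\nabla\psi|^2 .
\end{equation}

\step{1} \emph{$D$ has no corner.}
Suppose that $D$ has two distinct supporting hyperplanes at $x_0\in\partial D$. In polar coordinates $(\rho,\vartheta)$ around their intersection, $D$ lies in a wedge $\{|\vartheta|<\alpha/2\}$ with $\alpha<\pi$. Choose $1<1+\gamma<p<\min(2,\pi/\alpha)$. Then
$$
\Delta\big(\rho^{1+\gamma}\cos p\vartheta\big)=\big((1+\gamma)^2-p^2\big)\rho^{\gamma-1}\cos p\vartheta\le-c\quad\text{in }D,
$$
and so $w\le C|x-x_0|^{1+\gamma}$. Let $\zeta$ be a cut-off function, equal to $1$ in $B_\eps(x_0)$ and supported in $B_{2\eps}(x_0)$. With $\psi=\zeta w$, \eqref{cut} gives
$$
c\,\eps^N\le\int_D|\nabla(\zeta w)|^2=\int_D\big(\zeta^2w+w^2|\nabla\zeta|^2\big)\le C\eps^{N+2\gamma}.
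$$
This is absurd for small $\eps$.

\step{2} \emph{The set $K=\{d=r\}$ satisfies $\Omega=K+B_r$ and $\Omega_a=K+B_{r-a}$.}
By Step 1 and \eqref{ell}, each point of $\{0<d<r\}$ has a single nearest boundary point. So $d$ is $C^1$ in this set, with $|\nabla d|=1$. An integral curve of $\nabla d$ issued from $x$ reaches $K$ at time $r-d(x)$. Since $d$ is $1$-Lipschitz, $\dist(x,K)=r-d(x)$. As $K+B_r\subset\Omega$, the claim follows.

The compact convex set $K$ has empty interior, by definition of $r$. It is not a point, since $\Omega$ is not a ball. So its dimension $j$ lies between $1$ and $N-1$. Let $m=N-j$.

\step{3} \emph{Blow-up at the rim.}
Write $x=(x_1,x',y)\in\R\times\R^{j-1}\times\R^m$. We may assume that $K\subset\{y=0\}$, and that $0$ is a point of the relative boundary of $K$ at which the tangent cone of $K$ is $\{x_1\le0,\ y=0\}$. As $\eps\to0$, the sets $D_\eps=\eps^{-1}\Omega_{r-\eps}=\eps^{-1}K+B_1$ increase to
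$$
D_0=\{(x_1^+)^2+|y|^2<1\}.
$$
They are convex and satisfy the interior ball condition with radius $1$, so they are uniformly $C^{1,1}$.

Let $w_\eps$ and $\Lambda_\eps$ be associated with $D_\eps$. Let $B^m$ be the unit ball of $\R^m$, let $\omega(y)=(1-|y|^2)/2m$ be its torsion function, and let $\Lambda_0=T(B^m)/|B^m|$. We have $0\le w_\eps\le\omega$. So $w_\eps$ is bounded in $C^{1,1/2}(\overline{D_\eps})$, and increases to a bounded solution $w_0$ of $-\Delta w_0=1$ in $D_0$ which vanishes on $\partial D_0$.

Use the test function $\omega(y)\min\big(1,\dist((x_1,x'),\R^j\setminus\eps^{-1}K)\big)$. Writing $|K|$ for the $j$-dimensional measure of $K$, we get
$$
T(D_\eps)\ge\eps^{-j}|K|\,T(B^m)-C\eps^{1-j},\qquad |D_\eps|\le\eps^{-j}|K|\,|B^m|+C\eps^{1-j}.
$$
Thus $\liminf\Lambda_\eps\ge\Lambda_0$.

We claim that $|\nabla w_\eps|^2\ge\Lambda_\eps$ on $\partial D_\eps$. Otherwise, $|\nabla w_\eps|^2\le\Lambda_\eps-\eta$ near some boundary point, with $\eta>0$. Take a smooth $\zeta\ge0$, positive at this point and supported close to it. With $\psi=\min(w_\eps,\delta\zeta)$, \eqref{cut} gives
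$$
\eta\,|\{x\in D_\eps:w_\eps\le\delta\zeta\}|\le C\delta^2 .
$$
As $w_\eps$ is Lipschitz, the left-hand side is at least $c\delta$. This is a contradiction for small $\delta$, and the claim is proved. Letting $\eps\to0$, we obtain
\begin{equation}\label{grad lower}
|\nabla w_0|^2\ge\Lambda_0\qquad\text{on }\partial D_0 .
\end{equation}

\step{4} \emph{Conclusion.}
In a domain contained in a slab, the Dirichlet problem for $-\Delta w=1$ has at most one bounded solution. So $w_0$ does not depend on $x'$, and we regard it as a function on
$$
S=\{(x_1,y):(x_1^+)^2+|y|^2<1\}\subset\R^{1+m}.
$$
For the same reason, $w_0(x_1,\cdot)\to\omega$ as $x_1\to-\infty$, and by elliptic estimates $\nabla w_0$ converges uniformly as well.

Let $\Sigma$ be the hemisphere $\partial S\cap\{x_1>0\}$, with outer normal $\nu$. The vector field $2\,\partial_1w_0\nabla w_0+(2w_0-|\nabla w_0|^2)e_1$ is divergence free. Integrating over $S\cap\{x_1>-L\}$ and letting $L\to+\infty$, we obtain the Rellich identity
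$$
\int_\Sigma|\nabla w_0|^2\nu_1=\int_{B^m}\big(2\omega-|\nabla\omega|^2\big)=\Lambda_0|B^m|=\Lambda_0\int_\Sigma\nu_1 .
$$
By \eqref{grad lower}, $|\nabla w_0|^2=\Lambda_0$ on $\Sigma$. So $w_0$ has the same Cauchy data on $\Sigma$ as a radial solution $W$ of $-\Delta W=1$ in $\R^{1+m}\setminus\{0\}$. By unique continuation, $w_0=W$ in the connected set $S\setminus\{0\}$. But $W$ tends to $-\infty$ at infinity, while $w_0>0$. This is a contradiction.
\qed

\section{Characterization of the ball}\label{sec ball}
In this section, $\Omega$ is not a ball. By Proposition \ref{pro torsion}, we may fix $a\in(0,r)$, an open set $A_0\subset\Omega_a$ and $\lambda>0$ such that
\begin{equation}\label{lambda}
\lambda^2|A_0|-T(A_0)<0<\lambda^2|\Omega_a|-T(\Omega_a).
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,+\infty)$. With $\beta$ given by \eqref{beta}, define
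$$
f(t)=\beta(t)+(1-\mu^2t)\,\chi(-\mu^2t-\lambda\mu),\qquad F(t)=\int_0^tf(s)\,ds .
$$
Then $f=\beta$ on $[-\lambda/\mu,+\infty)$ and $f=1$ on $(-\infty,-\lambda/\mu-\mu^{-2}]$, while $|f|\le C\mu$ in between. In particular, $f$ is admissible. Moreover, $f\ge\beta$ on $\R$, $f\le1$ on $(-\infty,0]$, and
\begin{equation}\label{F}
F(t)=\tfrac12\mu^2t^2\ \text{ if }|t|\le\lambda/\mu,\qquad \big|F(t)-\tfrac12\lambda^2-t\big|\le C/\mu\ \text{ if }t\le-\lambda/\mu ,
\end{equation}
for $\mu$ large.

For $\kappa\in[M,+\infty)$, let $u$ be any minimizer of $\int_\Omega\frac12|\nabla u|^2+F(u)$ on $\kappa+H^1_0(\Omega)$. Minimizers exist, since $F(t)\ge-t^-$. By truncation, $u\le\kappa$. Since $f$ is bounded on $(-\infty,\kappa]$, $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ and $\Delta u=f(u)$. We claim that
\begin{equation}\label{h minus u}
0\le h_\kappa-u\le C\qquad\text{in }\Omega .
\end{equation}
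The first inequality holds because $f\ge\beta$. Next, $\Delta(h_\kappa-u)=\beta(h_\kappa)-f(u)$ is nonnegative where $u\ge0$, and is at least $-1$ where $u<0$. So $h_\kappa-u\le w_\Omega$.

By \eqref{h minus u}, the minimizers converge in $C^2_{loc}(\Omega)$, along a sequence $\kappa\to+\infty$, to a solution $u$ of \eqref{large} which satisfies \eqref{h minus u} with $\kappa=+\infty$. We call any such limit a minimizer with boundary value $+\infty$. It still minimizes the energy with respect to compactly supported Lipschitz perturbations. In particular, it is stable.

\begin{pro}\label{pro main}
For $\mu$ large enough, every minimizer, with any boundary value $\kappa\in[M,+\infty]$, has a nonconvex sublevel set.
\end{pro}

\proof{ of Theorems \ref{thm large} and \ref{thm dirichlet}}
In Theorem \ref{thm large}, (a) implies (b) by the result of \cite{cd} recalled in the introduction, and (b) clearly implies (c). Proposition \ref{pro main} with $\kappa=+\infty$ shows that (c) implies (a).

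For Theorem \ref{thm dirichlet}, take $\kappa=M$, $g(s)=f(M-s)$ and $v=M-u$. The two energies differ by a constant, $g(0)=\mu^2M>0$, and $v\ge M-h_M>0$ in $\Omega$. The last assertion of the theorem follows from the first one and from \cite{gnn}.
\qed

We prove Proposition \ref{pro main} by contradiction. Assume that along a sequence $\mu\to+\infty$, there are minimizers $u=u_\mu$ all of whose sublevel sets are convex. We write $h$ for the corresponding function $h_\kappa$. The sets
$$
E_\mu=\{u\le-\lambda/\mu\}
$$
are compact and convex. We identify their limit in Lemma \ref{lem core}, and then the limit of the other sublevel sets in Lemma \ref{lem tails}.

\begin{lem}\label{lem core}
Up to a subsequence, $E_\mu$ converges for the Hausdorff distance to a compact convex set $E\subset\overline{\Omega_a}$ with nonempty interior. Furthermore, $E\ne\overline{\Omega_a}$ and $E\cap\partial\Omega_a\neq\emptyset$.
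\end{lem}

\proof{}
Let $A\subset\Omega_a$ be open and let $\psi\in C_c^\infty(A)$, $\psi\ge0$. The function $u^+-\psi$ is a compactly supported Lipschitz perturbation of $u$. Comparing the energies, and using $F(u^+)\ge0$, we get
$$
\int_\Omega\Big(\frac12|\nabla u^-|^2+F(-u^-)\Big)\le\int_A\Big(\frac12|\nabla\psi|^2+u^+\Delta\psi\Big)+\int_{\{\psi>0\}}F(u^+-\psi).
$$
By Lemma \ref{lem upper}, $u^+$ is exponentially small on the support of $\psi$. By \eqref{F}, $F(t)\le\frac12\lambda^2+t+C/\mu$ for $t\le\lambda/\mu$. So the right-hand side is at most
$$
\int_A\Big(\frac12|\nabla\psi|^2-\psi\Big)+\frac12\lambda^2|A|+o(1).
$$
On the left-hand side, $F(-u^-)\ge0$ outside $E_\mu$, and $F(-u^-)\ge\frac12\lambda^2-u^--C/\mu$ in $E_\mu$. Since $(u^--\lambda/\mu)^+\in H^1_0(\inte E_\mu)$, the left-hand side is at least $\frac12\big(\lambda^2|E_\mu|-T(E_\mu)\big)-C/\mu$. Optimizing in $\psi$, we find
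$$
\limsup_{\mu\to+\infty}\big(\lambda^2|E_\mu|-T(E_\mu)\big)\le\lambda^2|A|-T(A).
$$
Take first $A=A_0$. Since $T(E_\mu)\le|E_\mu|\max w_\Omega$, \eqref{lambda} gives $|E_\mu|\ge c$. So a subsequence converges to a convex body $E$. By \eqref{h lower} and \eqref{h minus u}, $E\subset\overline{\Omega_a}$. Volume and torsion are monotone and homogeneous, so they pass to the limit:
\begin{equation}\label{E min}
\lambda^2|E|-T(E)\le\lambda^2|A|-T(A)\qquad\text{for every open set }A\subset\Omega_a .
\end{equation}
By \eqref{lambda}, the left-hand side is negative and $E\neq\overline{\Omega_a}$. Finally, if $E\subset\Omega_a$, a dilate of $E$ by some factor $s>1$ is still contained in $\Omega_a$. As
$$
\lambda^2s^N|E|-s^{N+2}T(E)<s^N\big(\lambda^2|E|-T(E)\big)<\lambda^2|E|-T(E),
$$
this contradicts \eqref{E min}.
\qed

The competition between the two exponential tails is measured by the convex function
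$$
\phi(x)=\dist(x,E)-\big(d(x)-a\big),\qquad x\in\Omega .
$$

\begin{lem}\label{lem tails}
Fix $x\in\Omega$. For $\mu$ large enough:
\begin{enumerate}
\item[(i)] if $\phi(x)>0$, then $u(x)\ge\frac12e^{\mu(a-d(x))}$;
\item[(ii)] if $\phi(x)<0$, then $u(x)<0$.
\end{enumerate}
\end{lem}

\proof{}
(i) Outside $E_\mu$, the function $z=h-u\ge0$ satisfies $\Delta z=\beta(h)-\beta(u)\ge\mu^2z$. Let $\rho=\min\big(\dist(x,E_\mu),d(x)\big)$. By \eqref{h minus u} and \eqref{decay}, $z(x)\le C\mu^Ne^{-\mu\rho}$. Since $\liminf\rho>d(x)-a$, we have $z(x)=o\big(e^{\mu(a-d(x))}\big)$. We conclude with \eqref{h lower}.

(ii) Choose a closed ball $\overline{B_\delta(p)}\subset\inte E$ such that $|x-p|+\delta<d(x)-a$. By convexity, it is contained in $E_\mu$ for large $\mu$. We may thus assume that $|x-p|>\delta$.

Let $R=d(x)-1/\mu$ and $\sigma=\mu+(N-1)/\delta$. By Lemma \ref{lem upper}, $u\le C_1M$ on $\partial B_R(x)$ for some constant $C_1$. The function
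$$
\overline u(y)=(C_1M+\lambda)\frac{I(\mu|y-x|)}{I(\mu R)}-\frac\lambda\mu\,e^{-\sigma(|y-p|-\delta)}
$$
satisfies $\Delta\overline u\le\mu^2\overline u$ in $B_R(x)\setminus\overline{B_\delta(p)}$, and $\overline u\ge u$ on the boundary of this set. Since $\Delta u\ge\mu^2u$, we deduce that
$$
u(x)\le\overline u(x)\le C\mu^Ne^{-\mu(d(x)-a)}-\frac\lambda\mu\,e^{-\sigma|x-p|},
$$
which is negative for large $\mu$.
\qed

\noindent{\bf Completion of the proof of Proposition \ref{pro main}}

\step{1}
For $t>0$, let $O_t$ be the convex hull of the open set $\{\phi<0\}\cup\{d>t\}$. We claim that
\begin{equation}\label{hull}
O_t\ \text{ contains no point where }\phi>0\text{ and }d<t .
\end{equation}
Indeed, by Lemmas \ref{lem upper} and \ref{lem tails} (ii), each point of $\{\phi<0\}\cup\{d>t\}$ belongs to $\{u<e^{\mu(a-t)}\}$ for large $\mu$. This sublevel set is convex, so the same is true of each point of $O_t$. Now \eqref{hull} follows from Lemma \ref{lem tails} (i).

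\step{2}
The set $P=\{\phi\le0\}$ is compact and convex, and $E\subset P\subset\overline{\Omega_a}$. Since $\phi$ is convex, and negative in $\inte E$, we have $\inte P=\{\phi<0\}$ and $\partial P=\{\phi=0\}$.

We claim that $d$ is not constant on $\partial P$. Any point of $E\cap\partial\Omega_a$ lies on $\partial P$, so the constant would be $a$. Then $\dist(\cdot,E)=0$ on $\partial P$, hence $P=E$ and $\partial E\subset\partial\Omega_a$. This forces $E=\overline{\Omega_a}$, contrary to Lemma \ref{lem core}.

\step{3}
As $N\ge2$, $\partial P$ is a connected Lipschitz hypersurface. By Rademacher's theorem and Step 2, there is a point $x_0\in\partial P$ at which $\partial P$ has a tangent hyperplane and $d|_{\partial P}$ has a nonzero differential. Let $t=d(x_0)$. Since $d$ is Lipschitz, there is a tangent vector $\tau$ such that $d(x_0+s\tau)>t$ for small $s>0$.

We claim that $x_0\in O_t$. If not, the open convex set $O_t$ lies in an open half-space whose boundary passes through $x_0$. Since $\inte P\subset O_t$, this boundary supports $P$ at $x_0$, so it is the tangent hyperplane. But the tangent hyperplane contains $x_0+s\tau\in O_t$, which is absurd.

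Finally, move from $x_0$ by a small distance $s>0$ towards a nearest point of $\partial\Omega$. We reach a point $x_s\in O_t$ with $d(x_s)=t-s$ and $\dist(x_s,E)\ge\dist(x_0,E)-s$. Thus $\phi(x_s)\ge0$, that is, $x_s\notin\inte P$. So there are points arbitrarily close to $x_s$ where $\phi>0$ and $d<t$. This contradicts \eqref{hull}.
\qed

\section{Nondecreasing nonlinearities}\label{sec monotone}
We first find a nonconvex level set near an acute corner. We then use the boundary layer of Section \ref{sec layer} to pass from $\Omega_a$, which has such a corner, to $\Omega$.

For $k>0$, let $\sigma_k$ be the convolution of $(t-k)^+$ with a smooth, even probability density supported in $[-k,k]$. It is smooth, convex and nondecreasing, affine for $t\ge2k$, and $(t-k)^+\le\sigma_k(t)\le t^+$.

We shall use the following estimate twice. Let $B_\rho^+$ be a half-ball of radius $\rho$, and let $y$ be the distance to the hyperplane containing its flat part. If $z$ is continuous, $z\le Z$ and $\Delta z\ge-k$ in $B^+_\rho$, where $Z\ge0$, and if $z=0$ on the flat part, then
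\begin{equation}\label{half ball}
z\le C(N)\Big(\frac Z\rho+k\rho\Big)y\qquad\text{in }B^+_{\rho/2}.
\end{equation}
To see this, compare $z$ with $ZH+\frac k2y(\rho-y)$, where $H$ is the harmonic measure of the curved part.

\begin{lem}\label{lem corner}
Let $D$ be a bounded convex domain such that $0\in\partial D$ and $D\subset\{x\cdot n_1>0,\ x\cdot n_2>0\}$, where $n_1,n_2$ are unit vectors with $n_1\cdot n_2<0$. Then there exists a smooth, positive, nondecreasing, convex function $f_0$, affine near $+\infty$, such that the solution of
$$
\Delta U=f_0(U)\ \text{ in }D,\qquad U=0\ \text{ on }\partial D
$$
has a nonconvex sublevel set.
\end{lem}

\proof{}
For $k$ small and $R$ large, let $u$ solve
$$
\Delta u=k+\sigma_k(u)\ \text{ in }RD,\qquad u=1\ \text{ on }\partial(RD).
$$
Then $u\le1$ and $\max(k,u)\le\Delta u\le k+u^+$. It suffices to find a nonconvex sublevel set of $u$, since $U(x)=u(Rx)-1$ solves the equation with $f_0(t)=R^2\big(k+\sigma_k(t+1)\big)$.

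\step{1} \emph{Choice of a segment.}
As $R\to+\infty$, the sets $RD$ increase to an open convex cone $\mathcal C$. Take a ball contained in $\mathcal C$ which touches $\partial\mathcal C$ at a point $q$, with inner normal $n$. We have $q\neq0$, because $\mathcal C$ has two supporting hyperplanes at $0$. After a dilation, $|q|=1$ and the ball is $B_{\rho_0}(q+\rho_0n)$. Since $\mathcal C$ is a convex cone, $q\cdot n=0$ and $\mathcal C\subset\{y>0\}$, where $y=x\cdot n$.

Let $L=2N/\rho_0$. For $0<s\le L$, consider the collinear points
$$
p(s)=\frac sk\,q+y(s)\,n,\qquad y(s)=1-\frac s{2L}\in\Big[\frac12,1\Big).
$$
In what follows, $s$ is fixed, and $o(1)$ refers to letting first $R\to+\infty$ and then $k\to0$.

\step{2} \emph{Upper bounds.}
The cone $\mathcal C$ contains the ball with radius $\varrho=s\rho_0/k$ and center $\frac sk(q+\rho_0n)$. The point $p(s)$ is at distance $\varrho-y(s)$ from this center. Every smaller concentric ball lies in $RD$ for large $R$. From $\Delta u\ge u$ and $u\le1$, we deduce that
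\begin{equation}\label{up1}
u(p(s))\le\frac{I(\varrho-y(s))}{I(\varrho)}+o(1)=e^{-y(s)}+o(1).
\end{equation}
From $\Delta u\ge k$, with $s=L$, we deduce that
\begin{equation}\label{up2}
u(p(L))\le1-\frac k{2N}\Big(\varrho^2-\big(\varrho-\tfrac12\big)^2\Big)+o(1)=1-\frac{L\rho_0}{2N}+o(1)=o(1).
\end{equation}

\step{3} \emph{Lower bound.}
Let $c_0=1/(2|n_1\cdot n_2|)$. In $\{u<0\}$ we have $\Delta u=k$, so the function $u+c_0k\,(x\cdot n_1)(x\cdot n_2)$ is harmonic there. It is nonnegative on the boundary of this set. Hence $u^-\le c_0k|x|^2$.

Extended by zero, $u^-$ satisfies $\Delta u^-\ge-k$ and vanishes on $\{y=0\}$. Apply \eqref{half ball} in the half-ball with center $\frac skq$ and radius $2s/k$, where $u^-\le9c_0s^2/k$. We get a constant $C_1$, independent of $s$, $k$ and $R$, such that
\begin{equation}\label{slope}
u\ge-Vy\quad\text{in }RD\cap B_{s/k}\big(\tfrac skq\big),\qquad V=C_1s .
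\end{equation}
Let $\Phi(y)$ solve $\Phi''=\Phi^+$, with $\Phi(0)=1$ and $\Phi'(0)=-\sqrt{1+V^2}$. Then $(\Phi')^2=(\Phi^+)^2+V^2$, so that $\Phi\le1-Vy$ for $y\ge0$. Since $\Phi''\ge\Phi$, we also have
$$
\Phi(y)\ge\cosh y-\sqrt{1+V^2}\,\sinh y\ge e^{-y}-V^2\qquad\text{for }0\le y\le1 .
$$
The function $z=(\Phi(y)-u)^+$ vanishes on $\partial(RD)$, and we extend it by zero to $\{y\ge0\}$. Where $z>0$, we have $\Delta z\ge\Phi^+-u^+-k\ge-k$. By \eqref{slope}, $z\le1$ in the half-ball with center $\frac skq$ and radius $k^{-1/2}$, provided $k\le s^2$. So \eqref{half ball} gives $z(p(s))\le C\sqrt k$, whence
\begin{equation}\label{low}
u(p(s))\ge e^{-y(s)}-C_1^2s^2-o(1).
\end{equation}

\step{4} \emph{Conclusion.}
Since $e^{-y(s)}\ge e^{-1}\big(1+\frac s{2L}\big)$, we may fix $s_2\in(0,L)$ so small that
$$
e^{-y(s_2)}-C_1^2s_2^2>e^{-1}.
$$
We then fix $s_1\in(0,s_2)$ so small that $e^{-y(s_1)}$ is less than the left-hand side. By \eqref{up1}, \eqref{up2} and \eqref{low}, for $k$ small and then $R$ large,
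$$
u(p(s_2))>\max\big(u(p(s_1)),\,u(p(L))\big).
$$
As $p(s_2)$ lies between $p(s_1)$ and $p(L)$, the lemma follows.
\qed

Now fix $a\in(0,r)$ and a function $f_0$ which is smooth, positive, nondecreasing, convex, and affine near $+\infty$. For $a'\in(0,r)$, let $U_{a'}\le0$ solve $\Delta U=f_0(U)$ in $\Omega_{a'}$, with $U=0$ on $\partial\Omega_{a'}$. Comparison with the torsion function of a slab gives $|U_{a'}|\le C(d-a')$. By the maximum principle,
\begin{equation}\label{continuity}
0\le U_{a''}-U_{a'}\le C(a''-a')\quad\text{in }\Omega_{a''},\qquad\text{for }a'<a''.
\end{equation}
With $M$ and $\beta$ given by \eqref{beta}, set
$$
f_\mu=f_0+\beta\circ\sigma_{1/\mu}.
$$
This function is smooth, positive, nondecreasing and convex. It equals $f_0$ on $(-\infty,0]$ and is quadratic near $+\infty$. In particular, it is admissible.

\begin{lem}\label{lem peel}
Let $u_\mu$ be any solution of $\Delta u=f_\mu(u)$ in $\Omega$, with a constant boundary value $\kappa\in[M,+\infty]$. Then $u_\mu\to U_a$ locally uniformly in $\Omega_a$ as $\mu\to+\infty$, uniformly with respect to the choice of $\kappa$ and $u_\mu$.
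\end{lem}

\proof{}
Since $f_\mu(t)\ge\beta(t-1/\mu)$, Lemma \ref{lem upper} applies to $u_\mu-1/\mu$. So, for $a''>a$, we have $u_\mu\le\eps_\mu$ on $\partial\Omega_{a''}$, where $0<\eps_\mu\to0$. As $U_{a''}+\eps_\mu$ is a supersolution, $u_\mu\le U_{a''}+\eps_\mu$ in $\Omega_{a''}$.

Next, there is a constant $C_0$ such that $f_\mu(t)\le C_0+(C_0+\mu^2)t^+$ for $t\le M$. Let $\tilde\mu=\sqrt{\mu^2+C_0}$. With $\ell$ as in \eqref{ell}, the function $Me^{-\tilde\mu\ell}-C_0w_\Omega$ is at most $M$ and is a subsolution. Hence $u_\mu\ge e^{\mu a-\tilde\mu d}-C$ in $\Omega$. For $a'<a$ and $\mu$ large, this gives $u_\mu\ge0$ on $\partial\Omega_{a'}$. As $U_{a'}$ solves the same equation as $u_\mu$, we get $u_\mu\ge U_{a'}$ in $\Omega_{a'}$.

The lemma follows from these two bounds and \eqref{continuity}.
\qed

\proof{ of Theorem \ref{thm monotone}}
Let $a=d(x_0)$ and $n_i=(x_0-y_i)/a$. By \eqref{ell} and \eqref{obtuse}, the domain $D=\Omega_a-x_0$ satisfies the assumptions of Lemma \ref{lem corner}. With $f_0$ given by that lemma, there are points $p_1,p_3\in\Omega_a$, and a point $p_2$ of the segment $[p_1,p_3]$, such that
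\begin{equation}\label{three}
U_a(p_2)>\max\big(U_a(p_1),U_a(p_3)\big).
\end{equation}
By Lemma \ref{lem peel}, for $\mu$ large, the same inequality holds for every solution of $\Delta u=f_\mu(u)$ in $\Omega$ with boundary value $\kappa\in[M,+\infty]$. Such solutions exist for finite $\kappa$. By Lemma \ref{lem upper}, they increase to a large solution as $\kappa\to+\infty$. This proves the first claim, with $f=f_\mu$. For the second one, take $\kappa=M$, $v=M-u$ and $g(s)=f_\mu(M-s)$.

Lastly, let $\Omega'$ be a convex domain at Hausdorff distance at most $\eps$ from $\Omega$, with $\eps$ small. Then $\Omega_{a+\eps}\subset\Omega'_a\subset\Omega_{a-\eps}$. So the solution of $\Delta U=f_0(U)$ in $\Omega_a'$ with zero boundary values lies between $U_{a-\eps}$ and $U_{a+\eps}$ in $\Omega_{a+\eps}$. By \eqref{continuity}, it still satisfies \eqref{three}, and we apply Lemma \ref{lem peel} in $\Omega'$.
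\qed

\begin{thebibliography}{99}
\small

\bibitem{ac} H.W. Alt and L.A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{ach} B. Andrews, J. Clutterbuck and D. Hauer, \emph{Non-concavity of the Robin ground state}, Camb. J. Math. 8 (2020), 243--310.

\bibitem{bl} H.J. Brascamp and E.H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{cc} X. Cabr\'e and S. Chanillo, \emph{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. (N.S.) 4 (1998), 1--10.

\bibitem{cf} L.A. Caffarelli and A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985), 431--456.

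\bibitem{cd} O. Costin and L. Dupaigne, \emph{Boundary blow-up solutions in the unit ball: asymptotics, uniqueness and symmetry}, J. Differential Equations 249 (2010), 931--964; arXiv:0901.4324 and arXiv:1003.3578.

\bibitem{gnn} B. Gidas, W.M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{hns} F. Hamel, N. Nadirashvili and Y. Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016), 499--527.

\bibitem{kawohl} B. Kawohl, \emph{Rearrangements and convexity of level sets in PDE}, Lecture Notes in Math. 1150, Springer, 1985.

\bibitem{keller} J.B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{kennington} A.U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985), 687--704.

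\bibitem{korevaar} N.J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{lions} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Applicable Anal. 12 (1981), 267--272.

\bibitem{ml} L.G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes 9 (1971), 52--53.

\bibitem{osserman} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{pv} A. Porretta and L. V\'eron, \emph{Symmetry of large solutions of nonlinear elliptic equations in a ball}, J. Funct. Anal. 236 (2006), 581--591.

\bibitem{varadhan} S.R.S. Varadhan, \emph{On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. 20 (1967), 431--455.

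\bibitem{zhang} Y.R.-Y. Zhang, \emph{Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets}, arXiv:2607.06031 (2026).

\bibitem{survey} Y.R.-Y. Zhang, \emph{A short survey on the convexity of level sets for divergence-form elliptic equations}, arXiv:2610.39391 (2026).

\end{thebibliography}
\end{document}
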